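\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Matrix coefficients and the continuity of CW globalizations of analytic
families of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wallach's theorem that a real analytic family of
Harish-Chandra modules has a Casselman-Wallach globalization which is
continuous in the parameter and of local uniform moderate growth. An ordinary
differential equation along the split torus shows that the $K$--finite matrix
coefficients are continuous in the parameter and have locally uniform growth.
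Their weighted $L^{2}$ norms then globalize the family over the whole
parameter space at once.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Wallach
\cite[Section 10]{W1}, which says that an analytic family of Harish-Chandra
modules can be globalized to a continuous family of smooth Fr\'{e}chet
representations of local uniform moderate growth. Earlier, van der Noort
\cite{vdN} had treated holomorphic families in one variable, up to a branched
covering, and Bernstein and Kr\"{o}tz \cite{BK} had obtained estimates for the
principal series of linear groups that are locally uniform in the parameter.
The proof in \cite{W1}, and the one in its published successor \cite{W2},
writes the family locally as a quotient of a family of $J$--modules and imbeds
these in induced representations. It depends on a special subalgebra of the
center of the enveloping algebra, on the Kostant-Rallis theorem, and on van
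der Noort's theorem that a family is locally generated by a fixed finite set
of $K$--types. The local globalizations must then be glued.

None of these steps is needed here. We work with the matrix coefficients of
the given modules. Each of them has moderate growth, but at the outset nothing
is known about how the bound varies with the parameter. The main point (Lemma
\ref{reverse}) is that a weighted supremum norm of a coefficient is dominated,
locally uniformly in the parameter, by a \emph{weaker} weighted supremum norm.
This gives enough compactness to pass from continuity of the Taylor
coefficients to continuity of the functions. An explicit formula then defines
the Hilbert globalizations, and the theorem follows (Theorem \ref{main}). The
proof uses four classical facts, listed in Section 2, none of which involves a
parameter. The Casselman-Wallach (CW) theorem enters only afterwards, to
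identify the result (Corollary \ref{main2}). The group need not be linear or
connected.

Several of the ideas are borrowed. Lemma \ref{center} is an observation of van
der Noort (see \cite[Section 6]{W1}); we include its short proof. Improving a
growth estimate by integrating along the split torus is Harish-Chandra's
method, in the form found in \cite[4.3.5]{RRG}; van den Ban and Schlichtkrull
\cite{BS} use it with parameters for eigenfunctions on $G/K$. Norms built from
matrix coefficients, and the comparison of $K$--smooth with $G$--smooth
vectors through the Casimir operator, occur in \cite[11.6]{RRG}, \cite{BK} and
\cite[Section 11]{W1}. Square roots are used to straighten a family of inner
products in \cite[Section 8]{W1}. What we add is the use of Lemma
\ref{reverse} to prove continuity, and a choice of weights that makes uniform
finite generation unnecessary. We do not discuss the holomorphic refinement in
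\cite{W2}, or the separate part of \cite{W1} on Eisenstein series.

\section{Notation and four classical facts}

Throughout, $G$ is a real reductive group of inner type, $K$ is a maximal
compact subgroup, $\theta$ is the Cartan involution, and
$\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ is the Cartan decomposition. We
fix a maximal abelian subspace $\mathfrak{a}$ of $\mathfrak{p}$, so that
$G=K\exp(\mathfrak{a})K$. The complex enveloping algebra $U(\mathfrak{g})$
acts on functions on $G$ by left invariant differential operators. Its center
$Z(\mathfrak{g})$ is a finitely generated algebra and is fixed by $Ad(G)$.

Let $B$ be a symmetric form on $\mathfrak{g}$, invariant under $Ad(G)$ and
$\theta$, which is positive definite on $\mathfrak{p}$ and negative definite
on $\mathfrak{k}$. For $Y\in\mathfrak{p}$ and $k\in K$ put
\[
|Y|=B(Y,Y)^{1/2},\qquad\Vert k\exp Y\Vert=e^{|Y|}.
\]
Since $\log\Vert g\Vert$ is the distance from $K$ to $gK$ in $G/K$, we have
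$\Vert gh\Vert\leq\Vert g\Vert\Vert h\Vert$ and $\Vert g^{-1}\Vert=\Vert
k_{1}gk_{2}\Vert=\Vert g\Vert$ for $k_{1},k_{2}\in K$. This is a norm on $G$
in the sense of \cite[2.A.2]{RRG}, and the notion of moderate growth is the
same for all such norms. Fix $d>0$ with $\int_{G}\Vert g\Vert^{-d}dg<\infty$.

Choose orthonormal bases $\{Y_{i}\}$ of $(\mathfrak{p},B)$ and $\{T_{j}\}$ of
$(\mathfrak{k},-B)$ and set
\[
C=\sum Y_{i}^{2}-\sum T_{j}^{2},\quad\Omega=1-\sum T_{j}^{2},\quad\Delta=\sum
Y_{i}^{2}+\sum T_{j}^{2}=C+2-2\Omega.
\]
All three commute with $K$, $C$ lies in $Z(\mathfrak{g})$, and $\Delta$ is an
elliptic operator on $G$ with analytic coefficients.

We write $H(\mathfrak{g},K)$ for the category of admissible finitely generated
$(\mathfrak{g},K)$--modules, $V(\gamma)$ for the isotypic component of type
$\gamma\in\hat{K}$, and $E_{\gamma}$ for the projection onto it. The facts
that we need are the following.

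\medskip

I. Every object of $H(\mathfrak{g},K)$ is the module of $K$--finite vectors of
a strongly continuous representation $\pi$ of $G$ on a Hilbert space, and
$\Vert\pi(g)\Vert\leq c\Vert g\Vert^{s}$ for some $c$ and $s$. This follows
from Casselman's imbedding theorem (\cite[4.2 and 2.A.2]{RRG}).

\medskip

II. For each $u\in U(\mathfrak{g})$ there are $l$ and $c$ such that
\[
|uf(1)|\leq c\sum_{j=0}^{l}\ \sup_{\Vert h\Vert\leq2}|\Delta^{j}f(h)|,\qquad
f\in C^{\infty}(G).
\]
This is the interior estimate for the elliptic operator $\Delta^{l}$ combined
with Sobolev's lemma (see \cite{Ho}). Pairing with unit vectors extends it to
functions with values in a Hilbert space.

\medskip

III. If $f\in C^{\infty}(G)$ is annihilated by a non-zero polynomial in
$\Delta$ and $uf$ vanishes on $K$ for all $u\in U(\mathfrak{g})$, then $f=0$.
Indeed, $f$ is analytic by elliptic regularity \cite{Ho}, and $K$ meets every
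component of $G$.

\medskip

IV. Let $H\in\mathfrak{a}$ and let $\bar{\mathfrak{u}}$ be the sum of the
restricted root spaces $\mathfrak{g}_{-\beta}$ with $\beta(H)>0$. Then there
are $m\geq1$ and $y_{0},\dots,y_{m-1}\in Z(\mathfrak{g})$ with
\[
H^{m}+\sum_{j<m}y_{j}H^{j}\in\bar{\mathfrak{u}}\,U(\mathfrak{g}).
\]
Indeed, let $\mathfrak{l}$ be the centralizer of $H$. The (unshifted)
Harish-Chandra homomorphism $q:Z(\mathfrak{g})\rightarrow Z(\mathfrak{l})$
satisfies $y-q(y)\in\bar{\mathfrak{u}}\,U(\mathfrak{g})$, and
$Z(\mathfrak{l})$ is a finitely generated module over its image. So $H\in
Z(\mathfrak{l})$ satisfies an equation $H^{m}+\sum_{j<m}q(y_{j})H^{j}=0$.

\section{The action of $Z(\mathfrak{g})$ on an analytic family}

Let $X$ be a connected real analytic manifold (a complex manifold is a special
case). Let $V=\bigoplus V(\gamma)$ be an admissible $K$--module.

\begin{definition}
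An analytic (resp. continuous) family $(\pi,V)$ of objects in
$H(\mathfrak{g},K)$ based on $X$ assigns to each $x\in X$ an action $\pi_{x}$
of $U(\mathfrak{g})$ which makes the $K$--module $V$ an object of
$H(\mathfrak{g},K)$, in such a way that $x\mapsto\pi_{x}(u)v$ is analytic
(resp. continuous) for all $u\in U(\mathfrak{g})$, $v\in V$. An isomorphism of
continuous families is a collection of $(\mathfrak{g},K)$--isomorphisms
$S_{x}$ whose restrictions to each $V(\gamma)$ are continuous in $x$.
\end{definition}

By admissibility, each map $x\mapsto\pi_{x}(u)v$ takes its values in a finite
dimensional subspace. From now on $(\pi,V)$ is an analytic family with
$V\neq0$. Analyticity is used only in the next lemma.

\begin{lemma}
\label{center}There are $z_{1}=1,z_{2},\dots,z_{n}\in Z(\mathfrak{g})$ such
that for every $z\in Z(\mathfrak{g})$
\[
\pi_{x}(z)=\sum_{i=1}^{n}a_{i}(x)\pi_{x}(z_{i}),\qquad x\in X,
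\]
with continuous functions $a_{i}$ on $X$.
\end{lemma}

\begin{proof}
Fix $x_{o}\in X$ and a finite sum $W$ of isotypic components which generates
$(\pi_{x_{o}},V)$. Given $\zeta\in Z(\mathfrak{g})$, let $P_{x}$ be the
characteristic polynomial of $\pi_{x}(\zeta)_{|W}$. The operator
$N_{x}=P_{x}(\pi_{x}(\zeta))$ vanishes on $W$ and commutes with $K$ and
$\pi_{x}(U(\mathfrak{g}))$. For each $\gamma$, finitely many vectors
$E_{\gamma}\pi_{x}(u)w$ with $u\in U(\mathfrak{g})$, $w\in W$ span $V(\gamma)$
when $x=x_{o}$, hence also when $x$ is near $x_{o}$. So the analytic map
$x\mapsto N_{x|V(\gamma)}$ vanishes near $x_{o}$, and therefore on $X$.

Thus $\pi_{x}(\zeta)$ satisfies on all of $V$ a monic equation of degree $\dim
W$ with analytic coefficients. Choose finitely many generators of
$Z(\mathfrak{g})$, and take for the $z_{i}$ the monomials in them of degree
less than $\dim W$ in each generator.
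\end{proof}

\section{Matrix coefficients of an analytic family}

Fix a $K$--invariant inner product on $V$, with norm $|\cdot|$. For each $x$
separately, choose a representation of $G$ as in I, again denoted $\pi_{x}$.
For $\gamma,\delta\in\hat{K}$ define
\[
\Phi_{x}(g)=\Phi_{x}^{\delta,\gamma}(g)=E_{\delta}\pi_{x}(g)_{|V(\gamma)}
\in\mathrm{Hom}(V(\gamma),V(\delta)).
\]
We give the last space the Hilbert-Schmidt norm, so that $|\Phi_{x}|$ is
$K$--bi-invariant. For $u\in U(\mathfrak{g})$ we have
\begin{equation}
u\Phi_{x}(g)=E_{\delta}\pi_{x}(g)\pi_{x}(u)_{|V(\gamma)}. \label{deriv}
\end{equation}
In particular $u\Phi_{x}(k)$ is continuous in $x$ for $k\in K$, and
\begin{equation}
\Delta\Phi_{x}(g)=\Phi_{x}(g)\,\pi_{x}(\Delta)_{|V(\gamma)}. \label{laplace}
\end{equation}

For a function $f$ on $G$ and $s\geq0$ put
\[
p_{s}(f)=\sup_{g\in G}|f(g)|\,\Vert g\Vert^{-s}.
\]
By I, for each $x$ there is an $s$ with $p_{s}(\Phi_{x})<\infty$.

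In what follows $\omega$ denotes a compact subset of $X$. In this section $c$
denotes constants that may depend on $\omega,s,\gamma,\delta$ and on fixed
elements of $U(\mathfrak{g})$, but not on $x\in\omega$ or on the point of $G$.
Applying II to $h\mapsto\Phi_{x}(gh)$ and using (\ref{laplace}) we obtain
\begin{equation}
p_{s}(u\Phi_{x})\leq c\,p_{s}(\Phi_{x}),\qquad x\in\omega. \label{apriori}
\end{equation}

\begin{lemma}
\label{reverse}There are $\eta\in(0,1]$ and a continuous function
$\sigma:X\rightarrow[4,\infty)$, both independent of $\gamma$ and $\delta$,
such that if $s\geq\max_{\omega}\sigma$ then
\[
p_{s-\eta}(\Phi_{x})\leq c\,p_{s}(\Phi_{x}),\qquad x\in\omega.
\]
\end{lemma}

\begin{proof}
We may assume $\mathfrak{a}\neq0$ and $p_{s}(\Phi_{x})<\infty$. Fix a unit
vector $H\in\mathfrak{a}$. We first estimate $\Phi_{x}(\exp Y)$ for $Y$ in a
cone around $H$.

Let $m$ be as in IV, and let $F_{x}$ be the column whose entries are the
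functions $H^{j}z_{i}\Phi_{x}$, $0\leq j<m$, $1\leq i\leq n$. Its first entry
is $\Phi_{x}$, and we give it the $\ell^{2}$ norm of its entries. Multiply the
relation in IV by $z_{i}$ and apply Lemma \ref{center} to the elements
$y_{j}z_{i}$. In view of (\ref{deriv}) this gives
\[
HF_{x}=A(x)F_{x}+R_{x}.
\]
Here $A(x)$ is a scalar matrix, continuous in $x$ and independent of
$\gamma,\delta$. Each entry of $R_{x}$ is a finite sum of terms $\xi
u\Phi_{x}$, where $u\in U(\mathfrak{g})$ and $\xi\in\mathfrak{g}_{-\beta}$,
$\beta(H)>0$, do not depend on $x$.

These terms are small where $\beta$ is large. If $Y\in\mathfrak{a}$ and
$a=\exp Y$ then
\[
\xi=e^{-\beta(Y)}Ad(a^{-1})(\xi+\theta\xi)-e^{-2\beta(Y)}\theta\xi.
\]
The element $\xi+\theta\xi$ lies in $\mathfrak{k}$, so it commutes with
$E_{\delta}$ and acts on $V(\delta)$ by an operator $T$ independent of $x$. By
(\ref{deriv}),
\[
\xi u\Phi_{x}(a)=e^{-\beta(Y)}\,T\circ(u\Phi_{x})(a)-e^{-2\beta(Y)}
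\,(\theta\xi)u\Phi_{x}(a).
\]
Hence (\ref{apriori}) gives
\begin{equation}
|\xi u\Phi_{x}(\exp Y)|\leq c\,p_{s}(\Phi_{x})\,e^{s|Y|-\beta(Y)}\qquad
\text{if }\beta(Y)\geq0. \label{small}
\end{equation}

Choose $\eta_{H}\in(0,1]$ such that $\beta(H)\geq4\eta_{H}$ for all roots
$\beta$ with $\beta(H)>0$. Let $O_{H}$ be the set of unit vectors
$H^{\prime}\in\mathfrak{a}$ such that $|H^{\prime}-H|<\frac{1}{2}$ and
$\beta(H^{\prime})>\frac{3}{4}\beta(H)$ for all these roots. For
$H^{\prime}\in O_{H}$ and $0\leq t\leq\tau/2$, the point $Y(t)=\tau
H^{\prime}-tH=(\tau-t)H^{\prime}+t(H^{\prime}-H)$ satisfies
\begin{equation}
|Y(t)|\leq\tau-t/2,\qquad\beta(Y(t))\geq\eta_{H}\tau\quad\text{if }\beta(H)>0.
\label{cone}
\end{equation}
The function $\phi(t)=F_{x}(\exp Y(t))$ solves $\phi^{\prime}(t)=-A(x)\phi
(t)-R_{x}(\exp Y(t))$, so
\[
\phi(0)=e^{\tau A(x)/2}\phi(\tau/2)+\int_{0}^{\tau/2}e^{tA(x)}R_{x}(\exp
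Y(t))\,dt.
\]
Put $\sigma_{H}(x)=2\Vert A(x)\Vert+4$ and suppose $s\geq\max_{\omega}
\sigma_{H}$. Then $\Vert e^{tA(x)}\Vert\leq e^{(s/2-2)t}$. By (\ref{apriori}),
(\ref{small}) and (\ref{cone}),
\begin{align*}
|\phi(\tau/2)|  &  \leq c\,p_{s}(\Phi_{x})\,e^{3s\tau/4},\\
|R_{x}(\exp Y(t))|  &  \leq c\,p_{s}(\Phi_{x})\,e^{s(\tau-t/2)-\eta_{H}\tau}.
\end{align*}
Therefore, for all $\tau\geq0$ and $H^{\prime}\in O_{H}$,
\begin{align*}
|\Phi_{x}(\exp\tau H^{\prime})|\leq|\phi(0)|  &  \leq c\,p_{s}(\Phi
_{x})\Big(e^{(s-1)\tau}+e^{(s-\eta_{H})\tau}\int_{0}^{\infty}e^{-2t}dt\Big)\\
&  \leq c\,p_{s}(\Phi_{x})\,e^{(s-\eta_{H})\tau}.
\end{align*}

Finitely many of the open sets $O_{H}$ cover the unit sphere of
$\mathfrak{a}$. Let $\eta$ be the minimum of the corresponding $\eta_{H}$ and
$\sigma$ the maximum of the corresponding $\sigma_{H}$. Since
$G=K\exp(\mathfrak{a})K$, the lemma follows.
\end{proof}

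\begin{proposition}
\label{coefficients}If $s\geq\max_{\omega}\sigma$ then $p_{s}(\Phi_{x}
)<\infty$ for $x\in\omega$, and $x\mapsto\Phi_{x}$ is continuous on $\omega$
for the norm $p_{s}$. In particular, $\Phi_{x}(g)$ is continuous on $X\times
G$ and
\[
|\Phi_{x}(g)|\leq c\,\Vert g\Vert^{s},\qquad x\in\omega,\ g\in G.
\]
\end{proposition}

\begin{proof}
For a given $x$ we have $p_{s+j\eta}(\Phi_{x})<\infty$ for some integer
$j\geq0$. Applying Lemma \ref{reverse} $j$ times gives $p_{s}(\Phi_{x}
)<\infty$.

Let $x_{i}\rightarrow x$ in $\omega$. It is enough to find a subsequence along
which $p_{s}(\Phi_{x_{i}}-\Phi_{x})\rightarrow0$. Put
\[
t_{i}=(1+p_{s}(\Phi_{x_{i}}))^{-1},\qquad\Psi_{i}=t_{i}\Phi_{x_{i}},
\]
so that $t_{i}+p_{s}(\Psi_{i})=1$. By (\ref{apriori}), every derivative of the
$\Psi_{i}$ is bounded on compact sets, uniformly in $i$. After passing to a
subsequence we may assume that $t_{i}\rightarrow t$ and that $\Psi
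_{i}\rightarrow\Psi$ in the $C^{\infty}$ topology. Lemma \ref{reverse} gives
$|\Psi_{i}(g)|\,\Vert g\Vert^{-s}\leq c\Vert g\Vert^{-\eta}$, which tends to
$0$ at infinity. Hence $p_{s}(\Psi_{i}-\Psi)\rightarrow0$, and
\[
t+p_{s}(\Psi)=1.
\]

Now consider $f=\Psi-t\Phi_{x}$. Taking limits in (\ref{deriv}) and
(\ref{laplace}) we see that every $uf$ vanishes on $K$ and that $\Delta
f=f\,\pi_{x}(\Delta)_{|V(\gamma)}$. By the Cayley-Hamilton theorem and III,
$f=0$. Thus $t(1+p_{s}(\Phi_{x}))=1$. So $t\neq0$, and $\Phi_{x_{i}}
=t_{i}^{-1}\Psi_{i}$ converges to $\Phi_{x}$ for $p_{s}$.
\end{proof}

\section{A family of Hilbert representations}

Let $\mathcal{H}$ be the completion of $(V,|\cdot|)$. It is a unitary
representation of $K$ whose space of $K$--finite vectors is $V$. Set
$r(x)=\sigma(x)+d$.

\begin{proposition}
\label{hilbert}For each $x\in X$ there are a $K$--automorphism $S_{x}$ of $V$
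and a strongly continuous representation $\lambda_{x}$ of $G$ on
$\mathcal{H}$, extending that of $K$, with the following properties.

1. Each $S_{x|V(\gamma)}$ is continuous in $x$, and $d\lambda_{x}(u)=S_{x}
\pi_{x}(u)S_{x}^{-1}$ on $V$ for $u\in U(\mathfrak{g})$.

2. $\Vert\lambda_{x}(g)\Vert\leq\Vert g\Vert^{r(x)}$.

3. $E_{\delta}\lambda_{x}(g)v$ is continuous on $X\times G$ for $v\in V$,
$\delta\in\hat{K}$.

4. For each $\omega$ there is $c$ such that $|d\lambda_{x}(C)v|\leq c|v|$ for
$x\in\omega$, $v\in V$.
\end{proposition}

\begin{proof}
List the $K$--types of $V$ as $\gamma_{1},\gamma_{2},\dots$ and put
$V_{i}=V(\gamma_{1})+\dots+V(\gamma_{i})$. For $v\in V$ define
\[
f_{x,i,v}(g)=\big(E_{\gamma_{i}}\pi_{x}(g)\pi_{x}(z_{j})v\big)_{j=1}^{n}\in
V(\gamma_{i})^{n},
\]
\[
q_{x,i}(v)=\int_{G}|f_{x,i,v}(g)|^{2}\,\Vert g\Vert^{-2r(x)}dg.
\]
Every point of $X$ has a compact neighborhood $\omega$ on which $\sigma\geq
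s-d/2$, where $s=\max_{\omega}\sigma$. By Proposition \ref{coefficients} the
integrand is continuous in $x$ and, for $x\in\omega$, is bounded by a fixed
multiple of $\Vert g\Vert^{-d}$. So $q_{x,i}$ is a non-negative $K$--invariant
Hermitian form on $V$, and $q_{x,i}(v)$ is continuous in $x$. Put
\[
\varepsilon_{i}(x)=\frac{2^{-i}}{1+\mathrm{tr}(q_{x,i|V_{i}})},\qquad
q_{x}=\sum_{i}\varepsilon_{i}(x)\,q_{x,i},
\]
the trace being taken relative to $|\cdot|$. If $v\in V_{l}$ and $i\geq l$,
the $i$-th term of $q_{x}(v)$ is at most $2^{-i}|v|^{2}$. So $q_{x}(v)$ is
finite and continuous in $x$. It is positive for $v\neq0$, because the first
entry of $f_{x,i,v}(1)$ is $E_{\gamma_{i}}v$. Being $K$--invariant, $q_{x}$
makes the isotypic components orthogonal. Taking a positive square root on
each of them, we get a $K$--automorphism $S_{x}$, continuous in $x$ on each
$V(\gamma)$, with
\[
q_{x}(v)=|S_{x}v|^{2}.
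\]

Now fix $x$ and let $\mathcal{L}$ be the Hilbert direct sum over $i$ of the
spaces of $V(\gamma_{i})^{n}$--valued functions on $G$ which are square
integrable for $\varepsilon_{i}(x)\Vert g\Vert^{-2r(x)}dg$. Right translation
is a strongly continuous representation $\mu$ of $G$ on $\mathcal{L}$, and
$\Vert\mu(g)\Vert\leq\Vert g\Vert^{r(x)}$ by submultiplicativity of the norm.
The map $\iota(v)=(f_{x,i,v})_{i}$ is a $K$--equivariant isometry of
$(V,q_{x})$ into $\mathcal{L}$. For $Y\in\mathfrak{g}$ we have $Yf_{x,i,v}
=f_{x,i,\pi_{x}(Y)v}$, and hence
\[
\mu(\exp tY)\iota(v)-\iota(v)=\int_{0}^{t}\mu(\exp t^{\prime}Y)\,\iota(\pi
_{x}(Y)v)\,dt^{\prime}.
\]
It follows that $\iota(V)$ consists of $C^{\infty}$ vectors and that
$d\mu(u)\iota=\iota\pi_{x}(u)$ for $u\in U(\mathfrak{g})$.

The closure of $\iota(V)$ is $G$--invariant. To see this let $v\in V$ and let
$w\in\mathcal{L}$ be orthogonal to $\iota(V)$. All derivatives of
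$g\mapsto\langle\mu(g)\iota(v),w\rangle$ vanish on $K$. This function is
annihilated by a non-zero polynomial in $\Delta$, because $v$ lies in one of
the finite dimensional $\pi_{x}(\Delta)$--stable spaces $V_{l}$. So it is $0$
by III.

The map $\iota S_{x}^{-1}$ extends to a unitary map of $\mathcal{H}$ onto the
closure of $\iota(V)$. Let $\lambda_{x}$ be the pull back of $\mu$ by this
map. Then 1 and 2 hold. By 1 and III,
\[
E_{\delta}\lambda_{x}(g)_{|V(\gamma)}=S_{x}\,\Phi_{x}^{\delta,\gamma
}(g)\,S_{x}^{-1},
\]
so 3 follows from Proposition \ref{coefficients}. Finally, Lemma \ref{center}
applied to the elements $z_{j}C$ gives a continuous $n\times n$ matrix $M(x)$
with $f_{x,i,\pi_{x}(C)v}=M(x)f_{x,i,v}$ for all $i$ and $v$. Thus
$q_{x}(\pi_{x}(C)v)\leq\Vert M(x)\Vert^{2}q_{x}(v)$, which is 4.
\end{proof}

\section{The continuous globalization}

Let $\mathcal{HF}(G)$ be the category of smooth Fr\'{e}chet representations of
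moderate growth whose $K$--finite vectors form an object of
$H(\mathfrak{g},K)$. We use the following terminology from \cite{W1}.

\begin{definition}
Representations $\lambda_{x}$, $x\in X$, of $G$ on one Hilbert or Fr\'{e}chet
space form a continuous family if $(x,g)\mapsto\lambda_{x}(g)v$ is continuous
for every vector $v$. The family has local uniform moderate growth if, given a
compact $\omega\subset X$ and a continuous seminorm $p$, one can find a
continuous seminorm $p^{\prime}$ and a number $b$ with $p(\lambda_{x}
(g)v)\leq\Vert g\Vert^{b}p^{\prime}(v)$ for all $x\in\omega$, $g$ and $v$.
\end{definition}

The element $\Omega$ acts on $V(\gamma)$ by a scalar $\kappa_{\gamma}\geq1$,
and only finitely many $\kappa_{\gamma}$ lie below any given bound. The
$K$--$C^{\infty}$ vectors of $\mathcal{H}$ form the Fr\'{e}chet space
$\mathcal{V}$ of all $v\in\mathcal{H}$ for which the norms
\[
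|v|_{l}=\Big(\sum_{\gamma}\kappa_{\gamma}^{2l}|E_{\gamma}v|^{2}\Big)^{1/2},
\qquad l=0,1,2,\dots,
\]
are finite. If $v^{(L)}=\sum_{\kappa_{\gamma}\leq L}E_{\gamma}v\in V$ then
\begin{equation}
|v-v^{(L)}|_{l}\leq L^{-1}|v|_{l+1}. \label{tail}
\end{equation}

We can now prove Wallach's theorem, in both its Hilbert and its Fr\'{e}chet
form.

\begin{theorem}
\label{main}Let $(\pi,V)$ be an analytic family of objects in
$H(\mathfrak{g},K)$ based on $X$, and let $\lambda_{x}$ and $S_{x}$ be as in
Proposition \ref{hilbert}.

1. $(\lambda,\mathcal{H})$ is a continuous family of Hilbert representations
based on $X$. For every $x$, the $G$--$C^{\infty}$ vectors of $\lambda_{x}$
are the $K$--$C^{\infty}$ vectors.

2. $(\lambda,\mathcal{V})$ is a continuous family of objects in
$\mathcal{HF}(G)$ based on $X$, of local uniform moderate growth. The map
$(x,g,v)\mapsto\lambda_{x}(g)v$ is continuous from $X\times G\times
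\mathcal{V}$ to $\mathcal{V}$.

3. Both families globalize $(\pi,V)$: the $S_{x}$ form an isomorphism of
continuous families from $(\pi,V)$ to $(d\lambda,V)$.
\end{theorem}

\begin{proof}
Assertion 3 is part 1 of Proposition \ref{hilbert}. Fix a compact
$\omega\subset X$; all constants below are uniform for $x\in\omega$. Since
$\Delta=C+2-2\Omega$ and $C$ commutes with $\Omega$, part 4 of that
proposition gives $|d\lambda_{x}(\Delta^{j})v|\leq c|v|_{j}$ for $v\in V$.
Apply II to $g\mapsto\lambda_{x}(g)v$ and use the bound on $\Vert\lambda
_{x}(g)\Vert$. We find that for each $u\in U(\mathfrak{g})$ there are $l$ and
$c$ with
\begin{equation}
|d\lambda_{x}(u)v|\leq c|v|_{l},\qquad v\in V. \label{sobolev}
\end{equation}
If $v\in\mathcal{V}$ then, by (\ref{tail}) and (\ref{sobolev}), the functions
$g\mapsto\lambda_{x}(g)v^{(L)}$ converge with all their derivatives, uniformly
on compact sets. So $v$ is a $G$--$C^{\infty}$ vector and (\ref{sobolev})
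holds for it. Conversely, a $G$--$C^{\infty}$ vector $v$ lies in $\mathcal{V}$
and $|v|_{l}=|d\lambda_{x}(\Omega^{l})v|$. Thus $\mathcal{V}$ is the space of
$C^{\infty}$ vectors of $\lambda_{x}$ with its usual topology. In particular
$G$ acts smoothly on it.

In a fixed basis of the elements of $U(\mathfrak{g})$ of degree at most $2l$,
the coordinates of $Ad(g^{-1})\Omega^{l}$ are bounded by a multiple of a power
of $\Vert g\Vert$. Hence (\ref{sobolev}) yields $b$, $l^{\prime}$ and $c$ such
that
\begin{equation}
|\lambda_{x}(g)v|_{l}=|\lambda_{x}(g)\,d\lambda_{x}(Ad(g^{-1})\Omega
^{l})v|\leq c\,\Vert g\Vert^{b}|v|_{l^{\prime}},\qquad v\in\mathcal{V}.
\label{growth}
\end{equation}
This is local uniform moderate growth, and it shows that $(\lambda
_{x},\mathcal{V})\in\mathcal{HF}(G)$.

It remains to prove continuity. Let $v\in V$. By part 3 of Proposition
\ref{hilbert}, each $(\lambda_{x}(g)v)^{(L)}$ is a continuous function of
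$(x,g)$ with values in a finite dimensional space. By (\ref{tail}) and
(\ref{growth}), these functions converge to $\lambda_{x}(g)v$ in
$\mathcal{V}$, uniformly on compact subsets of $X\times G$. So $\lambda
_{x}(g)v$ is continuous into $\mathcal{V}$, and hence into $\mathcal{H}$. Now
$V$ is dense in both spaces. For $(x,g)$ in a compact set the operators
$\lambda_{x}(g)$ are equicontinuous on $\mathcal{V}$ by (\ref{growth}), and on
$\mathcal{H}$ by part 2 of Proposition \ref{hilbert}. Therefore $\lambda
_{x}(g)v$ is jointly continuous in $(x,g,v)$ for both spaces.
\end{proof}

\medskip

The spaces $\mathcal{H}$ and $\mathcal{V}$ depend only on the $K$--module $V$
and its inner product. So the theorem also holds for disconnected $X$, by
treating one component at a time.

The CW theorem (\cite[11.6.7]{RRG}) implies that an isomorphism between the
$(\mathfrak{g},K)$--modules of two objects of $\mathcal{HF}(G)$ extends to an
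isomorphism of these objects. The CW globalization $\overline{V_{x}}$ of
$(\pi_{x},V)$ is thus a well defined subspace of $\prod_{\gamma}V(\gamma)$,
and Theorem \ref{main} takes the following form.

\begin{corollary}
\label{main2}Acting componentwise, $S_{x}$ is an isomorphism of $\overline
{V_{x}}$ onto $(\lambda_{x},\mathcal{V})$. Hence, after $(\pi,V)$ is replaced
by the isomorphic family $x\mapsto S_{x}\pi_{x}S_{x}^{-1}$:

1. All the CW globalizations are the same subspace $\mathcal{V}$ of
$\prod_{\gamma}V(\gamma)$, with the same topology.

2. The action $X\times G\times\mathcal{V}\rightarrow\mathcal{V}$ is
continuous, and is $C^{\infty}$ in the $G$ variable.
\end{corollary}

We close with two comments on the maps $S_{x}$. First, they cannot be omitted.
They are implicit in the theorem of \cite{W1}, but the corollary that follows
it there is worded without them and has to be read as above. For an example,
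let $(\pi_{0},V)$ be any infinite dimensional object of $H(\mathfrak{g},K)$,
and choose the inner product so that $\overline{V_{0}}=\mathcal{V}$. Then
$\pi_{x}=e^{x\Omega}\pi_{0}e^{-x\Omega}$, $x\in\mathbb{R}$, is an analytic
family and $\overline{V_{x}}=e^{x\Omega}\mathcal{V}$. Choose unit vectors
$v_{i}$ of distinct $K$--types $\delta_{i}$ with $\kappa_{\delta_{i}}\geq i$.
Then $\sum e^{-\kappa_{\delta_{i}}}v_{i}\in\mathcal{V}$, so $\sum v_{i}$ lies
in $\overline{V_{1}}$, but it does not lie in $\overline{V_{0}}$.

Second, the $S_{x}$ can be made real analytic in $x$. Real analytic maps are
dense among the continuous maps for the strong topology (\cite[Chapter 2,
Theorem 5.1]{Hi}). So there are real analytic maps $x\mapsto S_{x}^{\prime}
\in\mathrm{End}_{K}(V(\gamma_{i}))$ with $\Vert S_{x}^{\prime}S_{x}
^{-1}-1\Vert<2^{-i}$ on $V(\gamma_{i})$ for all $x$. The operator
$S_{x}^{\prime}S_{x}^{-1}$ and its inverse commute with $K$, and for each
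$|\cdot|_{l}$ they have norm at most $2$ and are norm continuous in $x$.
Conjugating $\lambda_{x}$ by this operator preserves all the assertions of
Theorem \ref{main}, with $S_{x}^{\prime}$ in place of $S_{x}$. The isomorphism
in part 3 is then an isomorphism of real analytic families.

\begin{thebibliography}{RRG}

\bibitem[BS]{BS}E. P. van den Ban and H. Schlichtkrull, Asymptotic expansions
and boundary values of eigenfunctions on Riemannian symmetric spaces, J. Reine
Angew. Math. 380 (1987), 108--165.

\bibitem[BK]{BK}J. Bernstein and B. Kr\"{o}tz, Smooth Fr\'{e}chet
globalizations of Harish-Chandra modules, Israel J. Math. 199 (2014), 45--111.

\bibitem[Hi]{Hi}M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in
Mathematics 33, Springer, 1976.

\bibitem[H\"{o}]{Ho}L. H\"{o}rmander, \emph{Linear Partial Differential
Operators}, Springer, 1963.

\bibitem[vdN]{vdN}V. van der Noort, \emph{Analytic parameter dependence of
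Harish-Chandra modules for real reductive Lie groups: a family affair},
Thesis, Utrecht University, 2009.

\bibitem[RRG]{RRG}N. R. Wallach, \emph{Real Reductive Groups I, II}, Academic
Press, 1988 and 1992.

\bibitem[W1]{W1}N. R. Wallach, Dependence on parameters of CW globalizations
of families of Harish-Chandra modules and the meromorphic continuation of
$C^{\infty}$ Eisenstein series, arXiv:1902.01871.

\bibitem[W2]{W2}N. R. Wallach, The dependence on parameters of the inverse
functor to the $K$--finite functor, Represent. Theory 26 (2022), 94--121;
arXiv:2004.08391.

\end{thebibliography}

\end{document}
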